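\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Map}{Map}

\title{A short proof of acyclicity for mapping class groups of binary tree surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

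\begin{document}

\begin{abstract}
We give a short proof of the theorem of Palmer and Wu that every one-holed binary tree surface, for example the disc minus a Cantor set, has an acyclic mapping class group. No homological stability theorem is needed. We use a single complex, whose simplices are the ways of cutting the surface along arcs into copies of itself, and we contract it by pushing arcs across a spare copy of the surface. Mather's infinite iteration argument then completes the proof.
\end{abstract}
\maketitle

\section*{Introduction}

The first homology calculations for mapping class groups of infinite-type surfaces concerned low degrees. For a Cantor set $\cC$, Vlamis \cite{Vla21} showed that the mapping class groups of $\bS^2 \smallsetminus \cC$, $\bR^2 \smallsetminus \cC$ and $\bD^2 \smallsetminus \cC$ are perfect, and Calegari and Chen \cite{CC21} computed $H_2$ for the first of these. Palmer and Wu \cite{PW} then found the homology in every degree for the other two, as instances of a theorem about an uncountable family of surfaces. They obtained it from a homological stability theorem. In this paper we prove it directly, in the same generality.

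\subsection*{Results.}

As in \cite{PW}, surfaces are connected, orientable and second countable, with compact boundary. We write $\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $S$ fixing $\partial S$ pointwise. Homology has integer coefficients.

\begin{defn}[\emph{Binary tree surfaces}]
Let $\Sigma$ be a surface without boundary and let $\Sigma_3$ be $\Sigma$ with the interiors of three disjoint closed discs removed. Take a copy of $\Sigma_3$ for each vertex of the infinite rooted binary tree, and glue these copies along boundary circles as prescribed by the edges. One circle, at the root, remains unglued. The result is the \emph{one-holed binary tree surface} $\fB(\Sigma)$.
\end{defn}

\begin{athm}[{\cite[Theorem C]{PW}}]
\label{thm:main}
For every surface $\Sigma$ without boundary, of finite or infinite type, $H_n(\Map(\fB(\Sigma))) = 0$ for all $n \geq 1$.
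\end{athm}

Cap off $\fB(\Sigma)$ with a once-punctured disc, and let $\Gamma(\Sigma)$ be the group of mapping classes of the resulting surface that fix the new puncture. (All of them do if $\Sigma$ has no isolated planar ends.)

\begin{acor}[{\cite[Corollary D]{PW}}]
\label{cor:punctured}
The group $H_n(\Gamma(\Sigma))$ is $\bZ$ for even $n \geq 0$ and zero for odd $n$.
\end{acor}

\begin{proof}
The deduction is that of \cite{PW}. Capping gives the usual central extension
\[
1 \to \bZ \longrightarrow \Map(\fB(\Sigma)) \longrightarrow \Gamma(\Sigma) \to 1,
\]
with kernel generated by the boundary twist. Its Lyndon--Hochschild--Serre spectral sequence has two rows, each equal to $H_*(\Gamma(\Sigma))$. Theorem \ref{thm:main} forces $H_1(\Gamma(\Sigma))$ to vanish and $d^2 \colon H_{n+2}(\Gamma(\Sigma)) \to H_n(\Gamma(\Sigma))$ to be an isomorphism for all $n \geq 0$.
\end{proof}

For $\Sigma = \bS^2$ we have $\fB(\Sigma) \cong \bD^2 \smallsetminus \cC$ and $\Gamma(\Sigma) = \Map(\bR^2 \smallsetminus \cC)$, so these statements include Theorems A and B of \cite{PW}.

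\subsection*{Strategy.}

Let $S = \fB(\Sigma)$ and $G = \Map(S)$. Fix two points of $\partial S$ and consider families of disjoint arcs between them that cut $S$ into copies of $S$. Their isotopy classes form a simplicial complex $X$, on which $G$ acts with one orbit of $p$-simplices and stabiliser $G^{p+2}$. We show that $X$ is contractible. If $H_q(G) = 0$ for $0<q<n$, it follows that all of $H_n(G)$ comes from the stabiliser $G \times G$ of a vertex. On the other hand, Mather's argument shows that this stabiliser contributes nothing to $H_n(G)$.

The usual difficulty with complexes of separating arcs is that surgery changes the topology of the pieces. Here this can be avoided. Any finite set of arcs misses a copy $Y$ of $S$ lying far out in $S$. Pushing an arc across $Y$ transfers $Y$ from one piece to its neighbour, and for suitable $Y$ neither piece changes its homeomorphism type. The region between the old arc and the new one is also a copy of $S$, so each push is a homotopy inside $X$.

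\subsection*{Earlier work.}

The only previous proof of Theorem \ref{thm:main} known to us is the original one. Palmer and Wu prove that the stabilisation map $\Map(S) \to \Map(S \natural S)$ is a homology isomorphism. To do so they construct a homogeneous category and apply the stability theorem of Randal-Williams and Wahl \cite{RWW17}. They verify its hypothesis through a chain of auxiliary complexes, using complete joins, a bad simplices argument and a contractibility theorem adapted from Skipper and Wu \cite{SkW21}, who follow Szymik and Wahl \cite{SW19}. Sections \ref{s:complex} and \ref{s:contractible} below replace all of this. We use no result of \cite{PW}. We also do not reprove its stability theorem, which treats other surfaces as well.

Several ideas are borrowed. Section \ref{s:Mather} is Mather's argument \cite{Mat71}, run with the model of $S$ and the shift map of \cite[\S 2.2]{PW}. Preceding such an argument by a reduction to subgroups of smaller support goes back to Segal \cite{Seg78} and de la Harpe and McDuff \cite{dlHM83}, and the spectral sequence is the one familiar from Quillen's approach to stability. The complex $X$ is an infinite-type analogue of the splitting complex of Galatius, Kupers and Randal-Williams \cite[Definition 4.3]{GKRW19}. Our contraction is a version of Hatcher's flow \cite{Hat91} (see also \cite[\S 3]{BFMWZ16}), with $Y$ in the role of a marked point. What we add is the observation that this flow stays inside $X$, and that this is enough for acyclicity.

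\subsection*{Outline.}

In \S\ref{s:bg} we recall standard facts about surfaces and describe a convenient model of $\fB(\Sigma)$. Mather's argument is in \S\ref{s:Mather}. In \S\ref{s:complex} we reduce Theorem \ref{thm:main} to the contractibility of $X$, which we prove in \S\ref{s:contractible}.

\section{Background}
\label{s:bg}

\subsection{One-holed surfaces}

A surface is \emph{one-holed} if its boundary is a circle. Subsurfaces are always closed subsets. Write $E(P)$ for the pair consisting of the space of ends of $P$ and its closed subspace of non-planar ends.

\begin{thm}[Classification of surfaces, \cite{Ric63}]
\label{thm:classification}
Two one-holed surfaces $P$ and $Q$ are homeomorphic if and only if they have the same genus and $E(P) \cong E(Q)$.
\end{thm}

In that case, every homeomorphism $\partial P \to \partial Q$ extends to a homeomorphism $P \to Q$. Indeed, $P$ has a mirror-symmetric model, and an orientation-preserving homeomorphism of $\partial P$ extends over a collar. We use this freely when gluing homeomorphisms.

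The boundary connected sum $P \natural Q$ of one-holed surfaces is their union along a boundary interval. Up to homeomorphism, it is also obtained by replacing a closed disc in the interior of $P$ with $Q$. We call this \emph{inserting} $Q$ into $P$.

\begin{thm}[Alexander method]
\label{thm:Alexander}
If $P$ is a one-holed surface of infinite type and $b \in \partial P$, then $\Map(P)$ acts faithfully on $\pi_1(P,b)$.
\end{thm}

This is a form of \cite[Theorem 1.1]{HMV19}, which says that a mapping class is trivial if it fixes the isotopy classes of all essential simple closed curves and all essential simple arcs with endpoints on $\partial P$. A class acting trivially on $\pi_1(P,b)$ fixes their homotopy classes (for an arc, join its endpoints to $b$ along $\partial P$), and hence their isotopy classes by \cite[Theorems 2.1 and 3.1]{Eps66}.

\subsection{A model for binary tree surfaces}

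\begin{notation}
For the rest of the paper, $S = \fB(\Sigma)$ and $G = \Map(S)$. For $J \subseteq \bZ$, define a one-holed surface $S[J]$ as follows. Remove from $\bR^2$ the open disc of radius $\frac14$ about $(0,2)$. Then, for each $j \in J$, replace the closed disc of radius $\frac14$ about $(j,0)$ with a copy $S_j$ of $S$, using gluing maps that differ by translations.
\end{notation}

The surface $S$ has infinitely many ends, so it is of infinite type. The next lemma contains everything else that we need to know about it.

\begin{lem}
\label{lem:model}
We have $S[J] \cong S$ for every infinite $J \subseteq \bZ$, and $S \natural S \cong S$.
\end{lem}

\begin{proof}
If $\Sigma$ is planar then so are $S$ and $S[J]$; otherwise both have infinite genus, and thus have non-planar ends. It remains to compare their ends. For a compact pair $E = (A,A')$, let $E^\infty$ be the pair consisting of the one-point compactification of $A \times \bN$ and the closure in it of $A' \times \bN$. Then $E(S[J]) \cong E(S)^\infty$. Following the leftmost ray of the tree, we see that $S$ is a half-infinite chain of copies of $\Sigma_3$, each with a copy of $S$ attached. Hence
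\[
E(S) \cong \bigl( E(\Sigma) \sqcup E(S) \bigr)^\infty .
\]
Adding one more copy of $E(\Sigma)$ does not change the right-hand side, so $E(\Sigma) \sqcup E(S) \cong E(S)$. Substituting this back gives $E(S) \cong E(S)^\infty$, and so $S \cong S[J]$ by Theorem \ref{thm:classification}. Finally, $S[\bZ]$ is obtained by inserting $S$ into $S[\bZ \smallsetminus \{0\}]$, so $S \cong S \natural S$.
\end{proof}

\subsection{Arcs}

Fix distinct points $b_0,b_1 \in \partial S$. They divide $\partial S$ into a \emph{left side} and a \emph{right side}. From now on, an \emph{arc} is an embedded path from $b_0$ to $b_1$ that meets $\partial S$ only at these points. Isotopies of arcs fix the endpoints, and arcs are called \emph{disjoint} if their interiors are. A \emph{system} is a finite family of disjoint, pairwise non-isotopic arcs, none homotopic into $\partial S$. We need two standard facts.

\begin{lem}
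\label{lem:arcs}
\leavevmode
\begin{enumerate}
\item If two systems represent the same set of isotopy classes, then an isotopy of $S$ fixing $\partial S$ carries one to the other.
\item Given finitely many systems, one can choose one smooth representative of each isotopy class occurring in them, so that any two representatives meet in finitely many points and the representatives of each given system are disjoint.
\end{enumerate}
\end{lem}

The finitely many arcs and isotopies involved lie in a compact subsurface containing $\partial S$, so these are statements about compact surfaces. For (1), see \cite[Lemma 2.9]{FM12} or the proof of \cite[Proposition 2.2]{Wah13}. For (2), take geodesic representatives for a hyperbolic metric with geodesic boundary on that subsurface; compare \cite[\S 1.2]{FM12}.

\section{Mather's argument}
\label{s:Mather}

\begin{prop}
\label{prop:Mather}
Let $n \geq 1$ and suppose that $H_q(G) = 0$ for $0<q<n$. If an arc cuts $S$ into two surfaces $P$ and $Q$, each homeomorphic to $S$, then the gluing homomorphism $\Map(P) \times \Map(Q) \to G$ induces zero on $H_n$.
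\end{prop}

\begin{proof}
By the hypothesis and the K\"unneth theorem, the inclusions of the factors induce an isomorphism
\begin{equation}
\label{eq:Kunneth}
H_n(G) \oplus H_n(G) \cong H_n(G \times G),
\end{equation}
whose inverse is induced by the projections. By symmetry, it therefore suffices to treat the map $\Map(P) \to G$. We may replace $P$ with the complement $P' \subset P$ of an open collar of $\partial P$, which has the same mapping class group.

The complement of the interior of $P'$ in $S$ is homeomorphic to $Q$ minus an open disc. The complement of the interior of $S_0$ in $S[\bZ]$ is $S[\bZ \smallsetminus \{0\}]$ minus an open disc. Since $Q \cong S[\bZ \smallsetminus \{0\}]$ and $P' \cong S_0$, there is a homeomorphism of pairs $(S,P') \cong (S[\bZ],S_0)$. So we must show that the homomorphism $\iota \colon G \to \Map(S[\bZ])$ given by acting on $S_0$ induces zero on $H_n$.

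For $k = 0,1$, define $\psi_k \colon G \to \Map(S[\bZ])$ by letting $g$ act simultaneously on all $S_j$ with $j \geq k$, and trivially elsewhere. This is a well-defined homomorphism: the $S_j$ form a locally finite family, so homeomorphisms and isotopies can be performed on all of them at once. Choose a continuous function $\rho \colon \bR \to [0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. The shift $(x,y) \mapsto (x + \rho(y),y)$ induces a homeomorphism of $S[\bZ]$ that fixes the boundary and carries each $S_j$ identically to $S_{j+1}$. It conjugates $\psi_0$ to $\psi_1$, so $(\psi_0)_* = (\psi_1)_*$ on homology.

The images of $\iota$ and $\psi_1$ commute, and $\psi_0$ is the composite of the diagonal $G \to G \times G$ with the homomorphism $(g,h) \mapsto \iota(g)\psi_1(h)$. By \eqref{eq:Kunneth} we get $(\psi_0)_* = \iota_* + (\psi_1)_*$ on $H_n(G)$. Hence $\iota_* = 0$ in degree $n$.
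\end{proof}

\section{The splitting complex}
\label{s:complex}

\subsection{The complex and its stabilisers}

Disjoint separating arcs $a_0,\ldots,a_p$ are linearly ordered from left to right, and we number them in this order. They cut $S$ into one-holed surfaces $P_0,\ldots,P_{p+1}$, the \emph{pieces}, with $\partial P_i = a_{i-1} \cup a_i$. Here $a_{-1}$ and $a_{p+1}$ denote the left and right sides of $\partial S$. Each piece is a retract of $S$: by the Tietze extension theorem, the parts of $S$ to its left and to its right retract onto the intervals $a_{i-1}$ and $a_i$.

\begin{defn}
A \emph{splitting} is a non-empty finite family of disjoint separating arcs all of whose pieces are homeomorphic to $S$. The \emph{splitting complex} $X$ is the simplicial complex whose simplices are the sets of isotopy classes $\{[a_0],\ldots,[a_p]\}$ represented by splittings.
\end{defn}

Since $S \natural S \cong S$, a non-empty subfamily of a splitting is a splitting, so $X$ is indeed a simplicial complex. For the same reason $S$, and then any piece, can be cut into two copies of $S$ by an arc, so $X$ has simplices of every dimension. Every splitting is a system, because two of its arcs, or one of its arcs and a side of $\partial S$, bound a retract of $S$ that is not a disc.

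By Lemma \ref{lem:arcs}(1), the left-to-right order on the vertices of a simplex is well defined. It is compatible with passing to faces and is preserved by the action of $G$.

\begin{lem}
\label{lem:action}
For each $p \geq 0$, the group $G$ acts transitively on the $p$-simplices of $X$. If a simplex is represented by a splitting with pieces $P_0,\ldots,P_{p+1}$, then gluing is an isomorphism from $\prod_i \Map(P_i) \cong G^{p+2}$ onto its stabiliser.
\end{lem}

\begin{proof}
Given splittings $(a_i)$ and $(a_i')$ with $p+1$ arcs, choose homeomorphisms $a_i \to a_i'$ fixing the endpoints, take the identity on $\partial S$, and extend over each piece. This proves transitivity.

By Lemma \ref{lem:arcs}(1), a mapping class stabilising the simplex has a representative that permutes the arcs $a_i$. It preserves their order, hence each arc and each piece, and after a further isotopy it fixes the arcs pointwise. So the gluing map is onto the stabiliser.

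If $(g_i)$ lies in its kernel, then the glued homeomorphism acts trivially on $\pi_1(S,b_0)$. Since $P_i$ is a retract of $S$, the class $g_i$ acts trivially on $\pi_1(P_i,b_0)$. Thus $g_i = 1$ by Theorem \ref{thm:Alexander}.
\end{proof}

\subsection{Reduction to contractibility}

We prove the following in \S\ref{s:contractible}.

\begin{thm}
\label{thm:contractible}
The complex $X$ is contractible.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n \geq 1$ and assume by induction that $H_q(G) = 0$ for $0<q<n$. By Theorem \ref{thm:contractible} and Lemma \ref{lem:action}, the spectral sequence of the action of $G$ on $X$ \cite[\S VII.7]{Bro82} has the form
\[
E^1_{p,q} = H_q(G^{p+2}) \;\Longrightarrow\; H_{p+q}(G) \qquad (p,q \geq 0).
\]
The rows $0<q<n$ vanish by the K\"unneth theorem. The row $q=0$ is the complex of coinvariants of the simplicial chains of $X$. It has one copy of $\bZ$ in each degree, and its differential out of degree $p \geq 1$ is $\sum_{i=0}^p (-1)^i$. It is therefore
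\[
\bZ \xleftarrow{\;0\;} \bZ \xleftarrow{\;1\;} \bZ \xleftarrow{\;0\;} \bZ \xleftarrow{\;1\;} \cdots ,
\]
and $E^2_{p,0} = 0$ for $p>0$. Thus only $E^\infty_{0,n}$ can be non-zero in total degree $n$, and the edge map $E^1_{0,n} \to H_n(G)$ is surjective. This map is induced by the inclusion of a vertex stabiliser, so it is zero by Proposition \ref{prop:Mather}. Hence $H_n(G) = 0$.
\end{proof}

\section{Proof of contractibility}
\label{s:contractible}

Let $K$ be a non-empty finite subcomplex of $X$. By Whitehead's theorem, it suffices to show that the inclusion $K \hookrightarrow X$ is null-homotopic.

For a family of arcs $a = (a_v)$ indexed by the vertices of $K$, and a simplex $\sigma$ of $K$, write $a_\sigma = (a_v)_{v \in \sigma}$. By Lemma \ref{lem:arcs}(2), we may choose smooth representatives $a^0_v$ of the vertices $v$, any two meeting in finitely many points, so that each $a^0_\sigma$ is a system. By Lemma \ref{lem:arcs}(1), each $a^0_\sigma$ is then a splitting.

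\subsection{A spare copy of the surface}

Identify $S$ with $S[\bZ]$. Let $T \subset S$ be the subsurface bounded by the circle of radius $1$ about $(j+\frac12,0)$, where $j$ is so large that $T$ misses the compact set $\bigcup_v a^0_v$. It is a disc into which $S_j$ and $S_{j+1}$ have been inserted. Put
\[
Y = S_j \qquad\text{and}\qquad \bar S = S[\bZ \smallsetminus \{j\}].
\]
Thus $\bar S$ is obtained from $S$ by replacing $Y$ with a disc $D$, and an arc missing $Y$ may be viewed in either surface. This replacement turns $T \cong S \natural S$ into a copy of $S$. As $S \natural S \cong S$, there is a homeomorphism $S \to \bar S$ that is the identity outside $T$. Consequently:
\begin{equation}
\label{eq:spare}
\text{each $a^0_\sigma$ is also a splitting of $\bar S$.}
\end{equation}

\begin{lem}
\label{lem:push}
Let $c$ be a splitting of $\bar S$ that misses $D$.
\begin{enumerate}
\item The family $c$ is also a splitting of $S$.
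\item Let $P \subset S$ be its piece containing $Y$, and let $\alpha$ be one of the two arcs or sides bounding $P$. Let $\delta \subset P$ be an embedded path from an interior point of $\alpha$ to $\partial Y$, meeting $\partial P \cup Y$ only at its endpoints. Let $\alpha^\delta \subset P$ be the arc that runs parallel to $\alpha$ except for a detour along $\delta$, around $Y$ and back \textup{(}Figure \ref{fig:push}\textup{)}. Then $c \cup \{\alpha^\delta\}$ is a splitting of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar P \cong S$ be the piece of $\bar S$ containing $D$. Then $P \cong \bar P \natural Y \cong S$, and the other pieces are the same in $S$ as in $\bar S$. This proves (1).

In $\bar P$, the arcs $\alpha$ and $\alpha^\delta$ bound a disc containing $D$, and the rest of $\bar P$ is homeomorphic to $\bar P$. So $\alpha^\delta$ cuts $P$ into a disc with $Y$ inserted and a copy of $\bar P$. Both are homeomorphic to $S$, which proves (2).
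\end{proof}

Note that the isotopy class of $\alpha^\delta$ in $S$ is determined by $\alpha$, $\delta$ and $Y$. It does not depend on the other arcs of $c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,-2) -- (0,2);
\draw[thick] (0,-2) .. controls (7,-2) and (7,2) .. (0,2);
\draw (0,0) -- (2.3,0);
\filldraw[fill=gray!30] (2.8,0) circle (0.5);
\draw[blue,thick] (0,-2) .. controls (0.4,-1.2) and (0.2,-0.4) .. (0.9,-0.4)
  -- (2.107,-0.4) arc (-150:150:0.8)
  -- (0.9,0.4) .. controls (0.2,0.4) and (0.4,1.2) .. (0,2);
\fill (0,-2) circle (0.06);
\fill (0,2) circle (0.06);
\node[left] at (0,-2) {$b_0$};
\node[left] at (0,2) {$b_1$};
\node[left] at (0,0) {$\alpha$};
\node at (1.3,0.2) {\footnotesize $\delta$};
\node at (2.8,0) {$Y$};
\node[blue] at (1.3,0.8) {$\alpha^\delta$};
\node at (4.4,0) {$\cong \bar P$};
\end{tikzpicture}
\caption{The arc $\alpha^\delta$ cuts the piece $P$ into two copies of $S$. The ends and handles of the surface are not drawn.}
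\label{fig:push}
\end{figure}

\subsection{Pushing arcs across the spare copy}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
Choose a smooth embedded path $\gamma$ from an interior point of the left side of $\partial S$ to $\partial Y$, meeting $\partial S \cup Y$ only at its endpoints. Take it transverse to the arcs $a^0_v$ and away from the finitely many points where two of them meet. Call a family $a = (a_v)$ of smooth arcs in $S \smallsetminus Y$, indexed by the vertices of $K$, \emph{admissible} if:
\begin{enumerate}
\item[(i)] $a_\sigma$ is a splitting of $\bar S$ for every simplex $\sigma$ of $K$;
\item[(ii)] each $a_v$ is transverse to $\gamma$, and no point of $\gamma$ lies on two of the arcs.
\end{enumerate}
By Lemma \ref{lem:push}(1), an admissible family defines a simplicial map
\[
f_a \colon K \longrightarrow X, \qquad v \longmapsto [a_v],
\]
where isotopy classes are taken in $S$. The family $a^0$ is admissible by \eqref{eq:spare}, and $f_{a^0}$ is the inclusion. We show that $f_a$ is null-homotopic for every admissible $a$, by induction on the total number $m$ of points in which its arcs cross $\gamma$.

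Suppose that $m=0$. For every simplex $\sigma$, the set $\gamma \cup Y$ lies in the leftmost piece of $a_\sigma$. Apply Lemma \ref{lem:push}(2) with $\alpha$ the left side of $\partial S$ and $\delta = \gamma$. It shows that $f_a(\sigma) \cup \{[\alpha^\gamma]\}$ is a simplex of $X$. So $f_a$ has image in the closed star of the vertex $[\alpha^\gamma]$, and is null-homotopic.

Suppose that $m>0$. Let $x$ be the crossing nearest to $Y$ along $\gamma$, let $a_w$ be the arc through $x$, and let $\delta$ be the segment of $\gamma$ from $x$ to $\partial Y$. In $\bar S$, the set $\delta \cup D$ has a thin disc neighbourhood $U$ that meets the arcs of $a$ only in a short segment of $a_w$ through $x$. Reroute this segment inside $U$, so that it runs beside $\delta$, around $D$ and back along the other side of $\delta$, without meeting $\gamma$. Call the new arc $a'_w$, and put $a'_v = a_v$ for $v \neq w$. A homeomorphism of $\bar S$ supported in $U$ carries the family $a$ to $a'$. Hence $a'$ is admissible. It has $m-1$ crossings, so $f_{a'}$ is null-homotopic by induction.

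We claim that $f_a(\sigma) \cup f_{a'}(\sigma)$ is a simplex of $X$ for every simplex $\sigma$ of $K$. If $w \notin \sigma$, the two sets are equal. If $w \in \sigma$, then $\delta \cup Y$ lies in a piece of $a_\sigma$ bounded by $a_w$, and $a'_w$ is isotopic in $S$ to $(a_w)^\delta$. The union is therefore $f_a(\sigma) \cup \{[(a_w)^\delta]\}$, which is a simplex by Lemma \ref{lem:push}(2). This proves the claim. The straight-line homotopy now joins $f_a$ to $f_{a'}$, so $f_a$ is null-homotopic.
\end{proof}

\end{document}
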